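\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\B{{\bf B}}
\def\HF{{\rm H}}
\def\SQ{{\rm SQ}}
\def\WA{{\rm WA}}
\def\Om{{\rm O}}
\def\Out{{\rm Out}}
\def\Near{{\rm Near}}
\def\Gap{{\rm Gap}}
\def\In{{\rm In}}
\def\Nat{{\rm Nat}}
\def\pf{\noindent{\em Proof}. }
\def\qed{\hfill$\Box$\medskip}

\title{Brouwer and Tarski:\\ a decidable geometry must be omniscient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tarski proved that elementary geometry is decidable. We ask how much of the law of the excluded middle such a theorem requires. Let $\Om_n$ say that if $n$ numbers have all their pairwise products zero, then one of them is zero. This is a weak omniscience principle, the real form of Richman's ${\rm LLPO}_n$. We prove that every decidable extension of intuitionistic geometry with apartness proves $\Om_n$ for some $n$. No bound on $n$ is possible: for each $n$ we construct decidable geometries that refute $\Om_n$.

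Brouwer's continuity principle and Church's thesis each refute all the $\Om_n$. We give a single formula of elementary geometry that defines the natural numbers if and only if all the $\Om_n$ are false. Consequently, for Brouwer and for Markov alike, every sentence of analysis is equivalent to a sentence about betweenness and congruence of points. The proofs use neither Markov's principle nor the creating subject.
\end{abstract}

\tableofcontents

\section{Introduction}

Two verdicts on elementary geometry were published within a year of each other. In 1948 Tarski showed that a machine can settle all its questions \cite{tarski}. In 1949 Brouwer declared it contradictory \cite{brouwer}. His argument turned on two lines that cannot coincide, but are not known to make a positive angle.

Beeson \cite{beeson-be} explained why that argument leaves Euclid standing. The {\em Elements} can be developed with intuitionistic logic, and even without Markov's principle, if one attends to which segments and angles are known to be positive. One may hope for a similar rescue of Tarski. The intuitionistic plane would obey different laws from the classical one, but those laws might still be listed completely and decided mechanically.

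We show that there can be no such rescue, and we locate the obstacle. It is a sequence $\Om_2,\Om_3,\ldots$ of successively weaker fragments of the law of the excluded middle. Our first result (Theorem~\ref{thm:main}) is this:

\begin{quote}
{\em Every decidable theory that contains the intuitionistic axioms for an ordered field, or for the plane over one, proves $\Om_n$ for some $n$.}
\end{quote}

\noindent Brouwer and Markov both reject every $\Om_n$, and a single geometrical axiom expresses this rejection. Adding that axiom gives a finitely axiomatized geometry to which the G\"odel--Rosser theorem applies: no consistent extension of it is decidable.

The second result (Theorems~\ref{thm:nat} and~\ref{thm:analysis}) concerns the plane $\R^2$ itself, as it is understood in constructive analysis.

\begin{quote}
{\em If all the $\Om_n$ are false, then the natural numbers are first-order definable in the plane, and all of analysis can be expressed in elementary geometry.}
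\end{quote}

\noindent The third result (Theorem~\ref{thm:sharp}) shows that the first is sharp. For each $n$ there are consistent decidable geometries that refute $\Om_n$ and prove $\Om_{n+1}$. Markov's principle can be true in such a geometry, or false. So the principle that Brouwer attacked in 1949 does not determine whether a geometry can be decidable.

Here is how these results are related to earlier ones. Classically, the geometry of ruler and compass is undecidable \cite{ziegler,makowsky}, and so is its smallest model \cite{mrs}. Gabbay \cite{gabbay} proved that the intuitionistic theory of real closed fields is undecidable. These results concern particular theories, and the axiomatic theories among them have Tarski's theory as a decidable extension.

Scott \cite{scott} gave a topological model of intuitionistic analysis, and a decision method for its universal sentences about order. The closest work to ours is that of Erd\'elyi-Szab\'o \cite{es98,es00,es21}. Building on Cherlin's study of rings of continuous functions \cite{cherlin}, he interpreted first- and second-order arithmetic in the ordered field of reals of Scott's model and of related models. His axiomatic versions of these results rely on forms of Kripke's schema, the formal counterpart of Brouwer's creating subject. That schema is absent from Kleene's formalization of Brouwer's analysis \cite{kv}, and is false in Markov's school. To our knowledge no definition of the integers was known in either setting, nor any necessary condition for decidability like the one above.

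We take from Cherlin and Erd\'elyi-Szab\'o the idea of storing information in the ratio of two numbers that may both be zero. We also use an undecided proposition in place of absurdity, as in Friedman's translation \cite{friedman}. The new ingredient is the covering argument of Lemma~\ref{lem:star}. It lets one formula represent arbitrarily large finite sets, using only the axioms for an ordered field.

\section{Constructive geometry and its arithmetic}

A {\em theory} is a set of sentences closed under intuitionistic deduction. It is {\em decidable} if it is recursive. By {\em constructive analysis} we mean Bishop's, with countable choice; the system ${\rm EL}+{\rm AC}_{00}$ of \cite{tvd} is enough for everything we do in it.

\subsection{Ordered fields}

The theory H has the symbols $0,1,+,-,\cdot,<$. We write $x\le y$ for $\neg\, y<x$, and $|x|\le\delta$ for $-\delta\le x\land x\le\delta$. The axioms are those for commutative rings, together with the following.
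\[
\begin{array}{ll}
\neg\, x<x,\qquad x<y\land y<z\to x<z,\qquad 0<1 & {\rm (H1)}\\
x<y\to x<z\lor z<y & {\rm (H2)}\\
x\le y\land y\le x\to x=y & {\rm (H3)}\\
x<y\to x+z<y+z,\qquad 0<x\land 0<y\to 0<xy & {\rm (H4)}\\
0<x\to\exists y\,(0<y\land xy=1) & {\rm (H5)}
\end{array}
\]
The compass corresponds to one further axiom, which we mention whenever we use it:
\[
0\le x\to\exists y\,(0\le y\land y^2=x).\qquad{\rm (SQ)}
\]
Constructive analysis proves that $\R$ satisfies $\HF+\SQ$. Markov's principle, $\neg\neg\,0<x\to 0<x$, is not assumed. Axiom H2 is Heyting's apartness axiom. The geometry of \cite{beeson-be} omits it, but Brouwer, Bishop and Markov all accept it. Corollary~\ref{cor:geometry} below applies to theories without it as well.

\subsection{Two ways to argue by cases}

Most of our calculations will be justified by the next two lemmas. In this paper ``ordered field'' without qualification has its classical meaning.

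\begin{lemma}\label{lem:stable}
Let $P$ be quantifier-free, and let $C$ be a conjunction of equations and of negations of quantifier-free formulas. If $P\to C$ holds in all ordered fields, then {\rm H} proves it.
\end{lemma}

\pf With classical logic, H is the theory of ordered fields. Its axioms are universal closures of formulas without $\forall$. So Kuroda's form of Glivenko's theorem \cite{tvd} gives $\HF\vdash\neg\neg(P\to C)$. By H1 and H3, $x=y$ is equivalent to $x\le y\land y\le x$. Thus $C$ is equivalent to a conjunction of negations, and $\neg\neg C\to C$. \qed

\begin{lemma}\label{lem:cover}
Suppose finitely many open intervals with rational endpoints cover a closed interval $[r,s]$ with rational endpoints. Then {\rm H} proves that every $x$ with $r\le x\le s$ lies in one of them.
\end{lemma}

\pf Choose intervals $(l_1,r_1),\ldots,(l_m,r_m)$ from the cover with $l_1<r$, $l_{i+1}<r_i$ and $s<r_m$. By H2 we have $l_1<x$ and $x<r_m$. For each $i<m$, H2 also gives $x<r_i$ or $l_{i+1}<x$. Take the first $i$ for which the first alternative is obtained, or $i=m$ if there is none. \qed

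\subsection{Translation into geometry}\label{sec:translation}

The language of geometry has variables for points, strict betweenness $\B$, and congruence $pq\equiv rs$. In the plane over a model of H, congruence is equality of squared distances. The relation $\B(p,q,r)$ means that $p$ and $r$ are a positive distance apart and $q=p+\lambda(r-p)$ for some $\lambda$ with $0<\lambda<1$. Coordinates translate every geometrical sentence into the language of H.

For the other direction, a {\em frame} consists of points $O,I,I',J,J'$ with
\[
\B(I',O,I),\quad \B(J',O,J),\quad OI\equiv OI'\equiv OJ\equiv OJ',\quad JI\equiv JI'.
\]
After a similarity, $O$ is the origin, $I,I'=(\pm1,0)$ and $J,J'=(0,\pm1)$. The {\em numbers} are the points $x$ with $xJ\equiv xJ'$, that is, the points of the first axis. For numbers we have
\[
\begin{array}{lcl}
0<x &\text{iff}& \B(I',O,x),\\
x'=x+1 &\text{iff}& x'O\equiv xI'\ \land\ x'I\equiv xO,\\
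w=x+y &\text{iff}& wx\equiv yO\ \land\ w(x+1)\equiv yI,\\
w=x^2 &\text{iff}& \exists Y\,\bigl(YI\equiv YI'\land YO\equiv (x+x)O\land Y(w-1)\equiv wI'\bigr).
\end{array}
\]
Juxtaposition on the right denotes segments. Each of the last three lines is checked by subtracting equations between squared distances, so no case distinction is involved. Multiplication is given by $2xy=(x+y)^2-x^2-y^2$.

Treating the frame as constants, we obtain a translation $\phi\mapsto\phi^*$ into geometry. Let $\HF^*$ be the finite theory saying that the constants form a frame, that these formulas define operations on the numbers, and that the translated axioms of H hold. This is what we mean by intuitionistic geometry with apartness. It holds in the plane $\R^2$ of constructive analysis, and there $\phi^*$ is equivalent to $\phi$. The constants can be removed by quantifying over frames.

\section{Versions of omniscience}

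\subsection{The principles $\Om_n$}

\begin{definition}
For $n\ge2$, the sentence $\Om_n$ is
\[
\forall x_1\cdots\forall x_n\,\Bigl(\bigwedge_{i<j}x_ix_j=0\ \to\ \bigvee_i x_i=0\Bigr).
\]
\end{definition}

Given square roots, $\Om_2$ is equivalent to $\forall x\,(x\le0\lor0\le x)$. Each $\Om_n$ implies $\Om_{n+1}$. The corresponding principles ${\rm LLPO}_n$ for binary sequences were introduced by Richman \cite{richman}; see also \cite{hl}.

To picture $\Om_n$, take $n$ lines through the origin and a point confined to them. If the point is away from the origin, it occupies one of the lines. The principle asks us to name one line that is certainly unoccupied, without knowing whether the point is away from the origin.

\subsection{Why Brouwer and Markov reject them}

By {\em Brouwer's analysis} we mean constructive analysis with the weak continuity principle: if $\forall\alpha\,\exists i\,A(\alpha,i)$, then for each sequence $\alpha$ one value of $i$ works for all sequences sharing a sufficiently long initial segment with $\alpha$. By {\em Markov's analysis} we mean constructive analysis with Church's thesis: if $\forall m\,\exists i\,A(m,i)$, then $i$ can be found by a recursive function of $m$. Both systems are consistent, with or without Markov's principle, by realizability \cite{kv,troelstra}. The next lemma is well known, and we include the short proof.

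\begin{lemma}\label{lem:refute}
Brouwer's analysis and Markov's analysis each prove that $\Om_n$ is false in $\R$ for every $n$.
\end{lemma}

\pf Assume $\Om_n$, and index the numbers by $0\le i<n$.

For a sequence $\alpha$, let $x_i(\alpha)$ be the sum of the series whose $j$th term is $2^{-j}$ if $j\equiv i\pmod n$ and $\alpha$ has its first nonzero entry at $j$, and is $0$ otherwise. The pairwise products vanish, so $\forall\alpha\,\exists i\; x_i(\alpha)=0$. By continuity, one $i$ works for all $\alpha$ that begin with enough zeros. But such an $\alpha$ can have its first nonzero entry at some $j\equiv i$.

For Church's thesis, let $x_i(m)$ be the sum of the series whose $j$th term is $2^{-j}$ if the computation $\{m\}(m)$ halts at step $j$ with value $i$, and is $0$ otherwise. Then $\forall m\,\exists i<n\; x_i(m)=0$. Let the recursive function $\{e\}$ find $i$ from $m$. For $i=\{e\}(e)$ we get both $x_i(e)=0$ and $x_i(e)>0$. \qed

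\section{Windows and finite sets}

\subsection{Definitions}

Consider a point $P=(a,b)$ and the vertical line through $(1,0)$. The {\em window at $y$} is the part of that line strictly between the heights $y-1$ and $y+1$. If $a$ is invertible, the line $OP$ crosses the vertical line at height $b/a$. We do not know that $a$ is invertible, so we describe the crossing without dividing.

\begin{definition}
The following formulas have $a,b,z$ as parameters.
\[
\begin{array}{lcl}
\Out(y)&:=& a^2\le(b-ya)^2\\
\Near(u,\delta)&:=&(b-ua)^2\le\delta^2a^2\\
W(y,u,\delta)&:=&\neg\bigl(\neg\Out(y)\land\neg\Near(u,\delta)\bigr)\\
\Gap&:=&\exists y\,\bigl(0\le y\le z\land\Out(y)\bigr)\\
\In(u)&:=&\forall\delta\,\bigl(0<\delta\to\exists y\,(0\le y\le z\land W(y,u,\delta))\bigr)
\end{array}
\]
\end{definition}

Thus $\Gap$ says that we can name a window, centered in $[0,z]$, which $OP$ misses. The formula $\In(u)$ asks for less. For each $\delta$ we must name a window such that, if $OP$ does pass through it, then it passes within $\delta$ of height $u$. Evidently $\Gap\to\In(u)$ for every $u$.

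Classically these formulas say nothing once $z\ge2$, since a line cannot pass through two disjoint windows. Constructively they can carry a great deal of information.

\subsection{Points on a star}

Confine $P$ to the lines of slopes $0,1,\ldots,k$. Every window centered in $[0,k]$ meets one of these lines, while the window at an integer $j$ meets only the line of slope $j$. These two facts make $\In$ behave like membership in $\{0,\ldots,k\}$, with $\Gap$ in the role of absurdity.

\begin{lemma}\label{lem:star}
Let $k\ge1$. Suppose $x_ix_j=0$ for $0\le i<j\le k$, and put
\[
a=\sum_{i=0}^k x_i,\qquad b=\sum_{i=0}^k i\,x_i,\qquad z=k.
\]
From these hypotheses {\rm H} proves:
\begin{enumerate}
\item[\rm(i)] $\Gap\ \leftrightarrow\ \bigvee_{j=0}^k x_j=0$;
\item[\rm(ii)] $\In(u)\ \leftrightarrow\ \forall\delta\,\bigl(0<\delta\to\Gap\lor\bigvee_{j=0}^k|u-j|\le\delta\bigr)$;
\item[\rm(iii)] $\In(0),\ldots,\In(k)$, and $\In(u)\land u+1\le k\to\In(u+1)$.
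\end{enumerate}
\end{lemma}

\pf In an ordered field there are two possibilities. All the $x_i$ may be zero, and then $\Out$ and $\Near$ always hold. Otherwise exactly one $x_i$ is nonzero, and $b/a=i$. Then $\Out(y)$ means $|y-i|\ge1$, and for $\delta>0$, $\Near(u,\delta)$ means $|u-i|\le\delta$. So by Lemma~\ref{lem:stable}, H proves the following for $0\le j\le k$ and $\delta>0$:
\begin{align}
|y-j|\le\tfrac23\ \land\ \Out(y)&\ \to\ x_j=0,\label{eq:1}\\
x_j=0&\ \to\ \Out(j),\label{eq:2}\\
|y-j|\le\tfrac23\ \land\ W(y,u,\delta)\ \land\ \neg\,|u-j|\le\delta&\ \to\ x_j=0,\label{eq:3}\\
|u-j|\le\delta&\ \to\ W(j,u,\delta).\label{eq:4}
\end{align}
By Lemma~\ref{lem:cover}, every $y\in[0,k]$ satisfies $|y-j|\le\frac23$ for some $j\in\{0,\ldots,k\}$. Part (i) now follows from (\ref{eq:1}) and (\ref{eq:2}).

For (ii), assume $\In(u)$ and let $\delta>0$. Choose $y\in[0,k]$ with $W(y,u,\delta/2)$, and then $j$ with $|y-j|\le\frac23$. Apply H2 to $\delta/2<\delta$, once with $u-j$ and once with $j-u$. We obtain
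\[
|u-j|\le\delta\quad\text{or}\quad\neg\,|u-j|\le\delta/2.
\]
In the second case (\ref{eq:3}) gives $x_j=0$, and hence $\Gap$. Conversely, for a given $\delta$, a window witnessing $\Gap$ satisfies $W$, and if $|u-j|\le\delta$ then the window at $j$ does, by (\ref{eq:4}).

The first assertion of (iii) follows from (ii). For the second, assume $\In(u)$ and $u+1\le k$, and let $\delta>0$. Apply (ii) with the positive number $\delta'=\delta/(1+\delta)$. Either $\Gap$ holds, or $|u-j|\le\delta'$ for some $j$. In the latter case $j=k$ is impossible, because $u\le k-1$ and $\delta'<1$. So $j+1\le k$ and $|(u+1)-(j+1)|\le\delta$. By (ii) again, $\In(u+1)$. \qed

\subsection{The window axiom}

\begin{definition}
The {\em window axiom} {\rm WA} is the sentence
\[
\forall z\,\neg\,\forall a\,\forall b\ \Gap(a,b,z).
\]
\end{definition}

It says that, however many windows are available, it is absurd that for every $P$ we can name one which $OP$ misses.

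\begin{lemma}\label{lem:WA}
{\rm(i)} For $k\ge1$, {\rm H} proves $\forall a\forall b\,\Gap(a,b,k)\to\Om_{k+1}$.

{\rm(ii)} $\HF+\SQ$ proves $\Om_n\to\forall a\forall b\,\Gap(a,b,2n-2)$. Hence $\HF+\SQ+\WA$ refutes every $\Om_n$.
\end{lemma}

\pf Part (i) follows from Lemma~\ref{lem:star}(i). For (ii), put
\[
w_i=a^2-(b-2ia)^2,\qquad x_i=w_i+\sqrt{w_i^2}\qquad(0\le i<n).
\]
The windows at $0,2,\ldots,2n-2$ are disjoint, so in an ordered field at most one $w_i$ is positive. By Lemma~\ref{lem:stable}, $x_ix_j=0$ for $i\ne j$, and $x_i=0$ implies $\Out(2i)$. Now apply $\Om_n$. \qed

\section{Decidability implies omniscience}

\begin{theorem}\label{thm:main}
Every decidable theory containing {\rm H} contains $\Om_n$ for some $n$.
\end{theorem}

\noindent{\em Remark}. The proof computes $n$ from the decision method. It uses a comparison of witnesses in the manner of Rosser. The converse of the theorem is false, since the classical theory of ordered fields proves $\Om_2$ and is undecidable.
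\medskip

\pf By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{davis}, we can compute from $e$ two polynomials $p_e,q_e\in{\mathbb Z}[u_1,\ldots,u_r]$ such that
\[
\begin{array}{l}
p_e\text{ has a zero in }\N^r\quad\text{iff}\quad\{e\}(e)=0,\\
q_e\text{ has a zero in }\N^r\quad\text{iff}\quad\{e\}(e)=1.
\end{array}
\]
Let $\sigma_e$ be the sentence saying that for all $a,b,z$, the following five conditions together imply $\Gap$:
\[
\begin{array}{ll}
\In(0) & {\rm (C1)}\\
\forall u\,\bigl(\In(u)\land u+1\le z\to\In(u+1)\bigr) & {\rm (C2)}\\
\forall u\forall v\,\bigl(\In(u)\land\In(v)\land u<v<u+1\to\Gap\bigr) & {\rm (C3)}\\
\exists\vec u\,\bigl(\bigwedge_i(\In(u_i)\land0\le u_i\le z)\land p_e(\vec u)=0\bigr) & {\rm (C4)}\\
\forall\vec u\,\bigl(\bigwedge_i\In(u_i)\land q_e(\vec u)=0\to\Gap\bigr) & {\rm (C5)}
\end{array}
\]

We need one elementary observation. Suppose a polynomial with integer coefficients has no zero in $\{0,\ldots,k\}^r$. Its values there have absolute value at least $1$, and the usual Lipschitz estimate is valid in every ordered field. So there is a rational $\delta>0$ such that H proves, by Lemma~\ref{lem:stable}, that no zero has all its coordinates within $\delta$ of $\{0,\ldots,k\}$. Call such a $\delta$ a {\em margin} for the polynomial and $k$.

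\medskip\noindent{\em Claim 1. If $\{e\}(e)=0$, then $\HF\vdash\sigma_e\to\Om_{k+1}$ for some $k\ge1$.}
\medskip

Choose $k\ge1$ so that $p_e$ has a zero in $\{0,\ldots,k\}^r$. Argue in H. Let $x_0,\ldots,x_k$ have pairwise products zero, and define $a,b,z$ as in Lemma~\ref{lem:star}. Conditions C1, C2 and C4 hold by part (iii) of that lemma.

For C3, let $d=v-u$, so $0<d<1$. Apply part (ii) to $u$ and to $v$ with $\delta=d(1-d)/3$. Either we obtain $\Gap$, or we obtain integers $i,j$ with $|u-i|\le\delta$ and $|v-j|\le\delta$. The latter is impossible, since it puts $d$ within $2\delta$ of an integer.

For C5, note that $q_e$ has no zero in $\N^r$. Apply part (ii) to each $u_i$, with $\delta$ a margin for $q_e$ and $k$. Since $q_e(\vec u)=0$, at least one of these applications yields $\Gap$.

Thus $\sigma_e$ implies $\Gap$, and by part (i) some $x_j$ is zero. This proves Claim~1.

\medskip\noindent{\em Claim 2. If $\{e\}(e)=1$, then $\HF\vdash\sigma_e$.}
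\medskip

Choose $k$ so that $q_e$ has a zero in $\{0,\ldots,k\}^r$. Argue in H, and assume C1--C5 for arbitrary $a,b,z$. For each numeral $j$, conditions C1 and C2 give $j\le z\to\In(j)$. By H2, either $k<z$ or $z<k+1$.

If $k<z$, we have $\In(0),\ldots,\In(k)$, and C5 gives $\Gap$.

If $z<k+1$, take $\vec u$ as in C4. The polynomial $p_e$ has no zero in $\N^r$, so let $\delta$ be a margin for $p_e$ and $k+1$. By Lemma~\ref{lem:cover}, each $u_i$ either is within $\delta$ of one of $0,\ldots,k+1$, or satisfies $j<u_i<j+1$ for some $j\in\{0,\ldots,k\}$. The first alternative cannot hold for all $i$. So we have $i$ and $j$ with $j<u_i<j+1$. Then $j\le z$, so $\In(j)$, and C3 gives $\Gap$. This proves Claim~2.

\medskip
Now let $T\supseteq\HF$ be decidable. Define a total recursive function $f$ by $f(m)=0$ if $\sigma_m\in T$, and $f(m)=1$ otherwise. Let $e$ be an index of $f$. If $f(e)=1$, then Claim~2 gives $\sigma_e\in T$, contrary to the definition of $f$. So $f(e)=0$, which means that $\sigma_e\in T$. By Claim~1, $\Om_{k+1}\in T$ for some $k$. \qed

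\begin{corollary}\label{cor:geometry}
Let $T$ be a theory in the language of geometry.
\begin{enumerate}
\item[\rm(i)] If $T$ is decidable, then $T+\HF^*$ proves $\Om_n^*$ for some $n$.
\item[\rm(ii)] If $T$ is consistent with the finite theory $G=\HF^*+\SQ^*+\WA^*$, then $T$ is undecidable.
\end{enumerate}
\end{corollary}

\pf If $T$ is decidable, so is $T+\HF^*$, by the deduction theorem and generalization on the frame constants. The sentences $\phi$ with $T+\HF^*\vdash\phi^*$ then form a decidable theory containing H. Theorem~\ref{thm:main} gives (i), and Lemma~\ref{lem:WA}(ii) gives (ii). \qed

By Lemma~\ref{lem:refute} and Theorem~\ref{thm:nat} below, $G$ holds in the plane of Brouwer's analysis and in that of Markov's. So $G$ is consistent, and every consistent extension of $G$ is undecidable. In particular no consistent recursively axiomatized extension of $G$ is complete. Part (ii) also applies to every theory whose axioms hold in one of those planes, whether or not it includes apartness.

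\section{The natural numbers in the plane}

In this section, except in Corollary~\ref{cor:degrees}, we reason within constructive analysis. The proofs of Lemmas~\ref{lem:star} and~\ref{lem:WA} apply there with $k$ and $n$ as variables. In place of Lemma~\ref{lem:stable}, one uses the fact that finitely many instances of trichotomy may be assumed when proving a negation.

\subsection{A definition of $\N$}

We follow Frege and Dedekind: a natural number is one that belongs to every inductive set. The sets $\In$, as their parameters vary, turn out to be enough.

\begin{definition}
$\Nat(x)$ is the formula
\[
0\le x\ \land\ \forall a\forall b\forall z\,\Bigl[\In(0)\land\forall u\,\bigl(\In(u)\land u+1\le x\to\In(u+1)\bigr)\to\In(x)\Bigr].
\]
\end{definition}

\begin{theorem}\label{thm:nat}
In constructive analysis, the following statements about $\R$ are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Om_n$ is false for every $n$;
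\item[\rm(ii)] the window axiom holds;
\item[\rm(iii)] for every real $x$, $\Nat(x)$ holds if and only if $x\in\N$.
\end{enumerate}
In particular, {\rm(iii)} is a theorem of Brouwer's analysis and of Markov's.
\end{theorem}

\pf The formula $\Gap$ is preserved when $z$ increases, and every real is below some integer. So (i) and (ii) are equivalent by Lemma~\ref{lem:WA}.

Assume (i). If $x\in\N$, then $\Nat(x)$ holds by induction. Conversely, suppose $\Nat(x)$. Choose an integer $k>x$, and $m\in\N$ with $|x-m|\le\frac23$. We show that $0<|x-m|$ is contradictory; then $x=m$ by H3.

Suppose $0<|x-m|$, and put $\delta=|x-m|/4$. No integer is within $\delta$ of $x$. Let $x_0,\ldots,x_k$ be any reals with pairwise products zero, and define $a,b,z$ as in Lemma~\ref{lem:star}. By part (iii) of that lemma, the hypothesis inside $\Nat(x)$ holds for these parameters. So $\In(x)$. Part (ii), applied with our $\delta$, gives $\Gap$, and part (i) gives some $x_j=0$. We have derived $\Om_{k+1}$, contradicting our assumption. This proves (iii).

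Finally assume (iii), and suppose $\Om_n$. We reach a contradiction by proving $\Nat(x)$ for $x=2n+\frac32$. Let $a,b,z$ satisfy the hypothesis inside $\Nat(x)$. It suffices to prove $\Gap$. Either $2n-2<z$ or $z<2n-1$. In the first case, $\Gap$ holds by Lemma~\ref{lem:WA}(ii).

In the second case, the hypothesis yields $\In(2n+1)$. Choose $y\in[0,z]$ with $W(y,2n+1,\frac12)$. In an ordered field, the failure of $\Out(y)$ implies $a\neq0$ and $b/a<y+1\le2n$, so that $\Near(2n+1,\frac12)$ fails too. Hence $\Out(y)$ by Lemma~\ref{lem:stable}, and again $\Gap$ holds.

The last assertion follows from Lemma~\ref{lem:refute}. \qed

\subsection{Analysis as a part of geometry}

The language of analysis has variables for natural numbers and for sequences of natural numbers.

\begin{theorem}\label{thm:analysis}
From each sentence $\psi$ of analysis one can compute a sentence $\psi^g$ of elementary geometry such that constructive analysis proves
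\[
\WA\ \to\ (\psi\leftrightarrow\psi^g).
\]
\end{theorem}

\pf Assume WA. By Theorem~\ref{thm:nat}, number quantifiers can be replaced by real quantifiers restricted to $\Nat$. G\"odel's definitions of the primitive recursive operations from $+$ and $\cdot$ are intuitionistically valid, so these operations are available too. It remains to represent sequences.

Call a real $x$ a {\em code} if $0\le x\le\frac12$ and for every $m\in\N$ there is $k_m\in\N$ with
\[
k_m\le3^mx\le k_m+\tfrac12.
\]
The integer $k_m$ is unique, and the inequalities force $k_{m+1}-3k_m\in\{0,1\}$. So a code determines a binary sequence $\beta(m)=k_{m+1}-3k_m$. Every binary sequence $\beta$ arises in this way, from the code $\sum_m\beta(m)3^{-m-1}$. The property of being a code, and the relation $\beta(m)=1$, are first-order in $x$ and $m$.

Represent a sequence of natural numbers by the characteristic function of its graph, using a pairing function. The codes that arise are those with $\forall m\,\exists!\,j\ \beta(\langle m,j\rangle)=1$, by unique choice. We thus translate $\psi$ into an equivalent sentence of the language of H. Section~\ref{sec:translation} translates that sentence into geometry. \qed

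For example, once WA is granted, the assertion that every sequence is recursive and the fan theorem for decidable bars are each equivalent to a statement about betweenness and congruence. We can also measure the complexity of geometry under Kleene's two standard interpretations.

\begin{corollary}\label{cor:degrees}
The set of geometrical sentences realizable by numbers is many-one equivalent to true first-order arithmetic. The set of those realizable by functions is many-one equivalent to true second-order arithmetic.
\end{corollary}

\pf Number realizability, with sequences read as recursive functions, validates Markov's analysis. Function realizability validates Brouwer's. A negative sentence of arithmetic is realizable by a number exactly when it is true, and a negative sentence of analysis is realizable by a function exactly when it is true. For these facts see \cite{troelstra,kv}.

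Every sentence is classically equivalent to a negative one, so Theorem~\ref{thm:analysis} gives the reductions to geometry. Conversely, the realizability of a given sentence is expressed by a sentence of first-order or second-order arithmetic, respectively. \qed

\section{Decidable geometries that are not classical}

It might seem that any serious departure from classical logic should destroy decidability. We now show that the hypothesis that {\em all} the $\Om_n$ fail is really needed.

\begin{theorem}\label{thm:sharp}
For each $n\ge2$ there are two consistent decidable theories containing
\[
\HF+\SQ+\neg\,\Om_n+\Om_{n+1}.
\]
Markov's principle is provable in the first and refutable in the second.
\end{theorem}

\noindent{\em Remark}. The construction extends the two-node model of \cite[\S9.1]{beeson-be}, which is made from a convex subring of a non-Archimedean field. We use a dense chain of such rings, so that no stage is final. We also glue $n$ copies of each ring along the residue field, a familiar construction in real algebra.

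\subsection{A decidable field with many scales}

Let $\Gamma$ be the group of finitely supported functions $\Q\to\Q$. The {\em level} of a nonzero $\gamma\in\Gamma$ is the largest point of its support, and $\gamma>0$ means that its value at that point is positive. Let $F=\R((\Gamma))$ be the Hahn field, with valuation $v$. It is real closed. A nonzero $x\in F$ is {\em small} if $v(x)>0$ and {\em large} if $v(x)<0$. In either case its level is that of $v(x)$.

\begin{lemma}\label{lem:hahn}
The valued field $F$, with the relation comparing the levels of elements of $\Gamma$, has a decidable classical theory.
\end{lemma}

\pf The ordered group $\Gamma$ with this relation is a generalized weak power of $(\Q,+,<)$, indexed by $(\Q,<)$. By the Feferman--Vaught theorem \cite{fv}, its decision problem reduces to those of $(\Q,+,<)$ and of the weak monadic theory of $(\Q,<)$. Both are decidable; for the second see \cite{rabin}.

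Henselian valued fields of residue characteristic zero, with an angular component map, admit elimination of field quantifiers. This holds also when the value group carries additional structure \cite{pas}. Hence the theory of $F$ is axiomatized by the axioms for such fields together with the theories of $\R$ and of the enriched group $\Gamma$. That is a complete recursive axiomatization. The order of $F$ is definable by means of squares. \qed

For rationals $r<s$, let $V_r$ consist of the elements of $F$ that are not large of level greater than $r$. Let $I_s$ consist of $0$ and the small elements of level at least $s$. Then $V_r$ is a convex subring of $F$, and $I_s$ is a convex prime ideal of $V_r$. Put
\[
V_{r,s}=V_r/I_s.
\]
This is an ordered valuation ring with an ordered residue field, and its nonnegative elements have square roots. Its nonzero nonunits are the classes of the small elements whose level $q$ satisfies $r<q<s$.

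If $r\le r'<s'\le s$, there is a natural order-preserving homomorphism $V_{r,s}\to V_{r',s'}$. A nonzero nonunit of level $q$ becomes a unit in $V_{q,s}$, and becomes zero in $V_{r,q}$.

\subsection{The Kripke models}

\noindent{\em Proof of Theorem~\ref{thm:sharp}}. A {\em stage} is a pair $r<s$ of rationals. Its ring is
\[
A_{r,s}=\{(a_1,\ldots,a_n)\in V_{r,s}^{\,n}:\ a_1,\ldots,a_n\text{ have the same residue}\}.
\]
At this stage, $a=b$ means equality of tuples, and $a<b$ means that the residue of $a$ is less than that of $b$.

The {\em transitions} are the identity maps and the following maps $A_{r,s}\to A_{r',s'}$, for $r\le r'<s'\le s$. Choose a coordinate $l$, and send $a$ to the constant tuple whose entries are the image of $a_l$. Transitions are ring homomorphisms, they preserve $<$, and they are closed under composition. The first model has all these transitions. The second has only those with $s'=s$.

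Forcing is defined as usual. Atomic formulas, $\land$, $\lor$ and $\exists$ are evaluated at the current stage, while $\neg$, $\to$ and $\forall$ refer to all transitions out of it. An ordinary Kripke model is obtained by taking finite sequences of transitions as nodes. So in each model the sentences forced at every stage form a consistent theory.

{\em Decidability.} Stages, their rings and the transitions are uniformly interpretable in the structure of Lemma~\ref{lem:hahn}. A transition other than an identity is specified by its target and one of $n$ coordinates. By induction on formulas, forcing is effectively expressible in that structure. Hence both theories are decidable.

{\em The field axioms.} In both models, $a\le b$ is forced if and only if $a_l\le b_l$ for every $l$. Indeed, these inequalities are preserved by transitions and exclude $b<a$. Conversely, if $a_l-b_l$ is positive, some transition along coordinate $l$, with $s$ unchanged, makes it a positive unit. This gives H3.

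Axioms H1, H2 and H4 hold because they hold in each residue field. Inverses and nonnegative square roots are taken coordinatewise, and the resulting coordinates again have equal residues. This gives H5 and SQ.

{\em The principles $\Om_n$ and $\Om_{n+1}$.} At any stage, choose a nonzero nonunit $\varepsilon\in V_{r,s}$. Let $x_l$ have $\varepsilon$ in coordinate $l$ and $0$ elsewhere. These $n$ elements of $A_{r,s}$ are nonzero and have pairwise products zero. So no stage forces $\Om_n$, and every stage forces $\neg\,\Om_n$.

Now take $n+1$ elements with pairwise products zero. Since $V_{r,s}$ is a domain, at most one of them is nonzero in each of the $n$ coordinates. So one of them is zero, and $\Om_{n+1}$ is forced.

{\em Markov's principle.} In the first model, suppose $0<a$ is not forced. If the residue of $a$ is negative, then $a\le0$ is forced. If the residue is zero, then some transition along the first coordinate sends $a$ to $0$. In neither case is $\neg\neg\,0<a$ forced. So Markov's principle holds.

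In the second model, let $a$ be a constant tuple whose entries are a positive nonunit. Then $0<a$ is not forced. No transition sends $a$ to zero, and after any transition a further one makes it a positive unit. So $\neg\neg\,0<a$ is forced. Such an $a$ exists at every stage, and therefore the negation of Markov's principle is forced. \qed

The geometrical sentences whose coordinate translations belong to either of these theories form a consistent decidable geometry. By \cite[\S7.2]{beeson-be}, it contains the non-Markovian Euclidean geometry of that paper. Together with Tarski's theory, which proves $\Om_2$, these examples show that every $n\ge2$ occurs as the least possible value in Theorem~\ref{thm:main}.

\section{Conclusions}

Euclid's constructions survive the passage to intuitionistic logic, but Tarski's decision method cannot be recovered in any form that Brouwer or Markov would accept. A decidable geometry has to assert one of the principles $\Om_n$, and both of them deny all of these. Once they are all denied, the plane defines the natural numbers, and its elementary theory is as rich as analysis. The source of this richness is close to what Brouwer noticed in 1949: a segment that is not known to be positive conceals its direction.

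Denying Markov's principle is not enough to produce this effect, and neither is denying finitely many of the $\Om_n$. Our examples showing this are axiomatic geometries. We have not shown that they arise as the planes of models of analysis. It would be interesting to know whether the plane has a decidable theory under Lifschitz's realizability \cite{lifschitz}, which combines a form of Church's thesis with the lesser limited principle of omniscience.

\end{document}
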